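\documentclass[reqno,12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\dv}{\operatorname{div}}

\begin{document}

\centerline{{\Large{\sc Sharp estimates for logarithmic gradients}}}

\centerline{{\Large{\sc of probability solutions}}}

\centerline{{\Large{\sc to Fokker--Planck--Kolmogorov equations}}}

\vskip .2in
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{Abstract}

\vskip .1in

Let $\mu=\varrho\,dx$ be a probability solution to the stationary
Fokker--Planck--Kolmogorov equation on $\R^d$ with a drift $b$.
We prove that
$\|\nabla\varrho/\varrho\|_{L^p(\mu)}\le c_p\|b\|_{L^p(\mu)}$
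for all $1<p<\infty$, without further assumptions, and that for
every $d\ge2$ the best constant $c_p$ is Choi's martingale constant.
This answers a question of Bogachev, Popova and Shaposhnikov, who showed that
the estimate fails for $p=1$. For $p=1$ we obtain the weak type estimate with the
best constant~$1$, and we show that $L\log L$ is the exact integrability of the drift that
guarantees $\varrho\in W^{1,1}(\R^d)$. The estimates also hold for densities with respect
to Gaussian and other log-concave measures.

\section{Introduction}

Several old questions about sharp and dimension-free bounds for singular integrals
have recently been settled by means of obstacle problems, see
\cite{OSS}, \cite{Aetal}, and~\cite{BHV}.
A typical object of this theory is the projection $Q=\nabla\Delta^{-1}\dv$,
which recovers from $F$ the gradient of a solution to the equation $\Delta u=\dv F$.
It is bounded on $L^p(\R^d)$ if $1<p<\infty$, while for $p=1$ and $d>1$ only a weak type bound
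survives. This paper deals with a nonlinear relative of these bounds, in which the norms are
taken with respect to the solution itself.
In our notation $W^{p,k}$ for Sobolev classes the first index is the order of integrability.
The $L^p$-norm of a vector field is that of its Euclidean length, and
$p^*=\max(p,p/(p-1))$.

Let $\mu$ be a Borel probability measure on $\R^d$ and let $b$ be a Borel vector field
with $|b|\in L^1_{loc}(\mu)$. We call $\mu$ a probability solution to the
Fokker--Planck--Kolmogorov equation
\begin{equation}\label{fpk}
L_b^*\mu=0
\end{equation}
if the function $\Delta\varphi+\langle b,\nabla\varphi\rangle$ has zero integral against $\mu$ for every
$\varphi\in C_0^\infty(\R^d)$. Such a measure has a density $\varrho$
(see \cite[Chapter~1]{BKRS}), so the equation reads $\Delta\varrho=\dv(\varrho b)$.
A basic result of Bogachev and R\"ockner \cite{BR95} states that if $|b|\in L^2(\mu)$, then
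$\varrho\in W^{1,1}(\R^d)$ and
\begin{equation}\label{L2}
\|\nabla\varrho/\varrho\|_{L^2(\mu)}\le\|b\|_{L^2(\mu)}.
\end{equation}
The integrability of $|\nabla\varrho/\varrho|^p$ with $p>2$ has been proved under
additional assumptions on the drift, see \cite{MPR}, \cite{BKR06}, and~\cite{BKRS}.

Bogachev, Popova and Shaposhnikov \cite{BPS} showed that \eqref{L2} has no analog for $p=1$:
on the plane there is a smooth probability solution with $|b|\in L^1(\mu)$ and
$|\nabla\varrho|\notin L^1(\R^2)$. They left open whether there is an analog for the other
exponents $p\ne2$. The question was repeated by Bogachev, Kosov and A.~Shaposhnikov \cite{BKS},
who obtained dimension-free gradient bounds in the Gaussian case under Orlicz
conditions of exponential type. We know of no later solution.
The linear theory does not apply directly. Although $\nabla\varrho=Q(\varrho b)$,
the desired bound involves the weight $\varrho^{1-p}$, which for integrable $\varrho$
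never belongs to the Muckenhoupt class~$A_p$.

We answer this question for all $p$ and find the best constant. Let $c_p$ be the least number such that
\begin{equation}\label{choi}
\Bigl\|\sum_{j\le n}\theta_jd_j\Bigr\|_p\le c_p\Bigl\|\sum_{j\le n}d_j\Bigr\|_p
\end{equation}
for all real martingale differences $d_j$ and all predictable $\theta_j$ with values in $[0,1]$.
This constant was determined by Choi \cite{Choi}. One has $c_2=1$,
$(p^*-1)/2\le c_p\le p^*/2$, and
$$
c_p=\frac p2+\frac12\log\frac{1+e^{-2}}{2}+O(1/p)\quad\hbox{as } p\to\infty .
$$
Our main result, Theorem~\ref{main}, says that if $|b|\in L^p(\mu)$ with $1<p<\infty$, then
$\varrho\in W^{1,1}(\R^d)$ and
\begin{equation}\label{Lp}
\Bigl\|\frac{\nabla\varrho}{\varrho}\Bigr\|_{L^p(\mu)}\le c_p\|b\|_{L^p(\mu)},\qquad
\Bigl\|2\frac{\nabla\varrho}{\varrho}-b\Bigr\|_{L^p(\mu)}\le (p^*-1)\|b\|_{L^p(\mu)}.
\end{equation}
The field $2\nabla\varrho/\varrho-b$ is the drift of the time-reversed diffusion.
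For $p=1$ the estimate disproved in \cite{BPS} becomes true in the weak form:
\begin{equation}\label{weak}
\lambda\,\mu\bigl(|\nabla\varrho/\varrho|\ge\lambda\bigr)\le\|b\|_{L^1(\mu)}
\quad\forall\,\lambda>0 .
\end{equation}
Here $\nabla\varrho$ is the limit in measure of the gradients of mollifications of $\varrho$.
The constants in \eqref{Lp} and \eqref{weak} are best possible in each dimension $d\ge2$.

We also locate the exact border of Sobolev regularity.
If $|b|\log(1+|b|)\in L^1(\mu)$, then $\varrho\in W^{1,1}(\R^d)$, with a dimension-free bound.
On the other hand, for every increasing function $\Phi(t)=o(t\log t)$ there is a smooth
positive solution with $\Phi(|b|)\in L^1(\mu)$ and $|\nabla\varrho|\notin L^1(\R^d)$.
The example of \cite{BPS} corresponds to $\Phi(t)=t$.

The Gaussian case is covered by the same theorem. If $\gamma$ is the standard Gaussian measure,
$\mu=f\cdot\gamma$ and $b(x)=-x+v(x)$, then \eqref{Lp} and \eqref{weak} hold with $\nabla f/f$ and $v$
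in place of $\nabla\varrho/\varrho$ and~$b$. In fact, $|x|^2/2$ can be replaced by any convex potential
whose gradient is $\mu$-integrable.

The general scheme of the proof comes from the unweighted theory.
There one writes $F=G-\Delta V$, where $|G|\le\lambda$, with equality on the set $\{V\ne0\}$.
This decomposition goes back to Br\'ezis and Strauss \cite{BrS}.
Ouyang, Spector and Stockdale \cite{OSS} used an obstacle problem of this kind to obtain a dimension-free
weak type bound for the Riesz transform. The decomposition then led to the proof in \cite{Aetal} of
Iwaniec's conjecture and of the quasiconvexity of \v{S}ver\'ak's function, and to the proof by
Ba\~nuelos, Hormozi and Volberg \cite{BHV} that $Q$ has weak type norm~$1$.
These results are the linear prototypes of \eqref{weak} and of the second estimate in \eqref{Lp}.
The passage from the quadratic-linear function of Section~2 to $L^p$-bounds by integration over the level
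is also known, see \cite{BM}.

Two ingredients are added here. The first is an obstacle that depends on the unknown:
we require that
$$
|G|\le\lambda\sigma,\quad\hbox{where } \sigma=\varrho+\dv V .
$$
Then $\sigma$ turns out to be another probability solution. Its drift is bounded by $\lambda$,
it coincides with $\varrho$ outside the set $\{V\ne0\}$, and the argument behind \eqref{L2} applies to it.
The second is a pointwise inequality for vectors (Lemma~\ref{lem-choi}), which yields
Choi's constant instead of the cruder constant $p^*/2$.

Section~2 contains the basic integral inequality, Section~3 the estimates for solutions, and
Section~4 the examples. Two longer proofs are deferred to Sections~5 and~6.

\section{A weighted version of \v{S}ver\'ak's inequality}

For $r,\xi,\eta\ge0$ let
$$
\Psi(r,\xi,\eta)=
\begin{cases}(\eta^2-\xi^2)/r&\hbox{if } \xi+\eta<r,\\
r-2\xi&\hbox{if } \xi+\eta\ge r.\end{cases}
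$$
For $r=1$ this is the function introduced by Burkholder for the weak type inequality for martingales
and by \v{S}ver\'ak in the calculus of variations (see \cite{Bur}, \cite{BM}).
The function $\Psi$ is continuous and positively homogeneous of degree~$1$.
Comparing $\eta$ with $r-\xi$, we see that
\begin{equation}\label{psi}
-2\xi\le\Psi\le r-2\xi,\qquad\hbox{and}\qquad
\Psi\le\frac{\eta^2-\xi^2}{r}\quad\hbox{if } \xi\le r,\ r>0 .
\end{equation}
All our upper bounds rest on the next theorem, which is proved in Section~6.

\begin{theorem}\label{key}
Let $U\in C^\infty(\R^d)$ be such that $\kappa I\le U''\le KI$ with some $\kappa,K>0$.
Let $\varrho\in C_0^\infty(\R^d)$ be nonnegative, let $J\in C_0^\infty(\R^d,\R^d)$ satisfy
$\dv J=0$, and set $\Gamma=\nabla\varrho+\varrho\nabla U$. Then
\begin{equation}\label{keyineq}
\int_{\R^d}\Psi\bigl(\lambda\varrho,|\Gamma+J|,|\Gamma-J|\bigr)\,dx\le0\quad\forall\,\lambda>0 .
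\end{equation}
\end{theorem}

In order to apply it to solutions, we need some classical local facts.
Fix a smooth radial probability density $\omega$ supported in the unit ball and set
$\omega_\varepsilon(x)=\varepsilon^{-d}\omega(x/\varepsilon)$.
Let $N$ be the fundamental solution of the Laplace equation.

\begin{lemma}\label{local}
Let $\mu=\varrho\,dx$ be a probability solution to \eqref{fpk}. Then the fields
$\nabla(\varrho*\omega_\varepsilon)$ converge in measure on every ball as $\varepsilon\to0$.
If $|b|\log(1+|b|)\in L^1_{loc}(\mu)$, then $\varrho\in W^{1,1}_{loc}(\R^d)$.
\end{lemma}

\begin{proof}
Take a ball $B$ and let $F=\varrho b$ on $B$ and $F=0$ outside of~$B$. On $B$ we have
$\varrho=\sum_i\partial_{x_i}N*F_i+h$, where $h$ is harmonic. Hence on any smaller ball
$\nabla(\varrho*\omega_\varepsilon)=Q(F*\omega_\varepsilon)+\nabla h$ for small $\varepsilon$.
The operator $Q$ is of weak type $(1,1)$ and maps $L\log L(B)$ continuously into $L^1(B)$
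(see \cite[Chapter~II]{Stein}). This gives the first assertion.

For the second one it suffices to verify that $|F|\log(1+|F|)$ is integrable.
Since $|\nabla N(x)|=C|x|^{1-d}$, we have $\varrho\in L^{1+\delta}_{loc}$ for some $\delta>0$.
Considering separately the set where $1+\varrho\le(1+|b|)^{2/\delta}$ and its complement, we obtain
$$
\varrho|b|\log(1+\varrho|b|)\le C\varrho|b|\log(1+|b|)+C(1+\varrho)^{1+\delta},
$$
and the right-hand side is integrable over $B$.
\end{proof}

The limit in Lemma~\ref{local} is denoted by $\nabla\varrho$. It is the Sobolev gradient whenever
$\varrho\in W^{1,1}_{loc}$. For a convex function $U\colon\R^d\to\R$ we set
\begin{equation}\label{vw}
v=b+\nabla U,\qquad w=\frac{\nabla\varrho}{\varrho}+\nabla U .
\end{equation}
These fields are defined $\mu$-a.e. Note that $w$ is the logarithmic gradient of the density of $\mu$
with respect to $e^{-U}dx$. The case $U=0$ is allowed.

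\begin{corollary}\label{cor-key}
Let $\mu$ be a probability solution to \eqref{fpk}, let $U$ be convex, and let
$|b|,|\nabla U|\in L^1(\mu)$. Then
\begin{equation}\label{basic}
\int_{\R^d}\Psi\bigl(\lambda,|v|,|2w-v|\bigr)\,d\mu\le0\quad\forall\,\lambda>0 .
\end{equation}
\end{corollary}

\begin{proof}
Since $\Psi+2\xi\ge0$, Fatou's lemma shows that the inequality
$\int\Psi(r_n,\xi_n,\eta_n)\,dx\le0$ passes to the limit whenever $\xi_n$ converge in $L^1(\R^d)$
and $r_n,\eta_n$ converge locally in measure. We use this four times.
In the first three steps $U$ is convex and $\nabla U$ is Lipschitz with a constant~$K$.

1) Inequality \eqref{keyineq} holds for such $U$: apply Theorem~\ref{key}
to $U*\omega_{1/n}+|x|^2/n$.

2) It remains valid if $\varrho\ge0$ is smooth, $\dv J=0$, and the functions
$\varrho$, $|\nabla\varrho|$, $\varrho|\nabla U|$, $|J|$ are integrable.
Indeed, replace $\varrho$ by $\zeta(x/n)\varrho(x)$, where $\zeta$ is a cut-off function, and approximate
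$J$ in $L^1$ by divergence-free fields of class $C_0^\infty$.
To see that this is possible, suppose that $g\in L^\infty(\R^d,\R^d)$ annihilates all such fields.
Then $\partial_{x_i}g_j=\partial_{x_j}g_i$, so $g=\nabla\phi$ with a Lipschitz function $\phi$.
The equality $\int\langle J,\nabla\phi\rangle\,dx=0$ holds for compactly supported Lipschitz $\phi$
by mollification, then for bounded $\phi$ by using cut-off functions, and then for all $\phi$ by truncation.
Thus $g$ annihilates $J$, and the Hahn--Banach theorem applies.

3) For a solution $\mu=\varrho\,dx$ we apply 2) to
$$
\varrho_\varepsilon=\varrho*\omega_\varepsilon,\qquad
J_\varepsilon=(\varrho b)*\omega_\varepsilon-\nabla\varrho_\varepsilon,\qquad
\Gamma_\varepsilon=\nabla\varrho_\varepsilon+\varrho_\varepsilon\nabla U .
$$
We have
$|\varrho_\varepsilon\nabla U-(\varrho\nabla U)*\omega_\varepsilon|\le K\varepsilon\varrho_\varepsilon$.
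Hence $\Gamma_\varepsilon+J_\varepsilon\to\varrho v$ in $L^1(\R^d)$.
By Lemma~\ref{local} the fields $\Gamma_\varepsilon-J_\varepsilon$ converge locally in measure,
and the limit equals $\varrho(2w-v)$ on $\{\varrho>0\}$. Since $\Psi$ is homogeneous and
$\Psi(0,0,\eta)=0$, we arrive at \eqref{basic}.

4) For general $U$ we apply 3) to the Moreau--Yosida approximations
$U_n(x)=\min_y\,[U(y)+n|x-y|^2/2]$. They are convex and have Lipschitz gradients.
Moreover, $|\nabla U_n|\le|\nabla U|$ and $\nabla U_n\to\nabla U$ at the points of differentiability of $U$
(see \cite[Chapter~II]{Brezis}). Hence $\nabla U_n\to\nabla U$ in $L^1(\mu)$.
\end{proof}

\section{Estimates for solutions and the Gaussian case}

We shall use Burkholder's function
$$
\B_p(\xi,\eta)=\bigl(\eta-(p^*-1)\xi\bigr)(\xi+\eta)^{p-1},\qquad \xi,\eta\ge0,
$$
and his inequality (see \cite{Bur})
\begin{equation}\label{burk}
\eta^p-(p^*-1)^p\xi^p\le p(1-1/p^*)^{p-1}\B_p(\xi,\eta).
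\end{equation}
The following counterpart of \eqref{burk} for Choi's constant is proved in Section~5.

\begin{lemma}\label{lem-choi}
For each $p\in(1,\infty)$ there are numbers $a,k>0$ such that for all $d$ and all $s,t\in\R^d$ one has
\begin{equation}\label{major}
|s|^p-c_p^p|s+t|^p\le a\,\B_p\bigl(|s+kt|,|s-kt|\bigr).
\end{equation}
\end{lemma}

\begin{theorem}\label{main}
Let $\mu=\varrho\,dx$ be a probability solution to \eqref{fpk}, let $U$ be a convex function on $\R^d$,
and let $|b|,|\nabla U|\in L^1(\mu)$. Define $v$ and $w$ by \eqref{vw}.

{\rm(i)} For all $\lambda>0$ one has $\lambda\,\mu(|w|\ge\lambda)\le\|v\|_{L^1(\mu)}$.

{\rm(ii)} If $|v|\log(1+|v|)\in L^1(\mu)$, then $\varrho\in W^{1,1}(\R^d)$ and
$$
\|w\|_{L^1(\mu)}\le\frac52\|v\|_{L^1(\mu)}
+2\int_{\R^d}|v|\log^+\frac{|v|}{\|v\|_{L^1(\mu)}}\,d\mu ,
$$
where the right-hand side is zero if $v=0$.

{\rm(iii)} If $|v|\in L^p(\mu)$ with $1<p<\infty$, then $\varrho\in W^{1,1}(\R^d)$ and
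$$
\|w\|_{L^p(\mu)}\le c_p\|v\|_{L^p(\mu)},\qquad
\|2w-v\|_{L^p(\mu)}\le(p^*-1)\|v\|_{L^p(\mu)} .
$$
\end{theorem}

\begin{proof}
Set $\xi=|v|$, $\eta=|2w-v|$ and $R=\xi+\eta$, so that $R\ge2|w|$. Let
$$
u_\lambda=\lambda\Psi(\lambda,\xi,\eta)
=(\eta^2-\xi^2)I_{\{R<\lambda\}}+(\lambda^2-2\lambda\xi)I_{\{R\ge\lambda\}} .
$$
By Corollary~\ref{cor-key} we have $\int u_\lambda\,d\mu\le0$.

(i) Since $u_\lambda\ge\lambda^2I_{\{R\ge\lambda\}}-2\lambda\xi$, we obtain
$\lambda\mu(R\ge\lambda)\le2\|\xi\|_{L^1(\mu)}$. It remains to replace $\lambda$ by $2\lambda$.

(ii) The inequality $\lambda^2/2-2\lambda\xi\ge-2\xi^2$ shows that
\begin{equation}\label{lower}
u_\lambda\ge\frac{\lambda^2}{2}I_{\{R\ge\lambda\}}-2\min(\xi^2,\lambda\xi).
\end{equation}
Hence $\mu(R\ge\lambda)\le4\int\min(\xi^2/\lambda^2,\xi/\lambda)\,d\mu$.
Integrating over $\lambda>\alpha>0$, we find that
$$
\int R\,d\mu\le\alpha+4\int\xi\bigl(1+\log^+(\xi/\alpha)\bigr)\,d\mu .
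$$
The choice $\alpha=\|\xi\|_{L^1(\mu)}$ gives the estimate (if $v=0$, then $w=0$ by (i)).
As $\nabla U$ is locally bounded, Lemma~\ref{local} yields $\varrho\in W^{1,1}_{loc}$.
Finally, $|\nabla\varrho|\le\varrho(|w|+|\nabla U|)$ is integrable.

(iii) By (ii) we have $\varrho\in W^{1,1}(\R^d)$, and the integrable field
$\varrho(v-w)=\varrho b-\nabla\varrho$ is divergence-free. Therefore, for every real $k$ the measure $\mu$
also solves the equation with the $\mu$-integrable drift $b_k=b+(k-1)(v-w)$.
For this drift $w$ is the same, while $v$ and $2w-v$ are replaced by
\begin{equation}\label{boost}
w+k(v-w)\quad\hbox{and}\quad w-k(v-w).
\end{equation}
In particular, taking $k=-1$ we can interchange $\xi$ and $\eta$ in \eqref{basic}.
Let us show that
\begin{equation}\label{Bp}
\int\B_p(\xi,\eta)\,d\mu\le0 .
\end{equation}

Let $p<2$. A direct calculation gives
$$
\int_0^\infty\lambda^{p-3}u_\lambda\,d\lambda=\frac{2}{p(2-p)}\,\B_p(\xi,\eta).
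$$
By \eqref{lower} the integral in $\lambda$ of the negative part of $\lambda^{p-3}u_\lambda$ does not exceed
$C(p)\xi^p$. So we can change the order of integration, which proves \eqref{Bp}.

Let $p\ge2$. We have $u_\lambda\ge-\xi^2$ and $u_\lambda\to\eta^2-\xi^2$ as $\lambda\to\infty$.
By Fatou's lemma $\|\eta\|_{L^2(\mu)}\le\|\xi\|_{L^2(\mu)}$, and by symmetry these norms are equal.
This settles the case $p=2$. For $p>2$ we add the equality $\int(\eta^2-\xi^2)\,d\mu=0$ to the inequality
$\int\lambda\Psi(\lambda,\eta,\xi)\,d\mu\le0$ and obtain
\begin{equation}\label{dual}
\int_{\{R\ge\lambda\}}\bigl[(\eta-\lambda)^2-\xi^2\bigr]\,d\mu\le0 .
\end{equation}
Multiply this by $\lambda^{p-3}$ and integrate over $(0,T)$. For $\eta_T=\min(\eta,T)$ we get
$$
\int\eta_T^p\,d\mu\le C(p)\int\xi^2(\xi+\eta_T)^{p-2}\,d\mu .
$$
By Young's inequality the left-hand side is bounded uniformly in $T$, so $\eta\in L^p(\mu)$.
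Now Fubini's theorem applies on $(0,\infty)$, and \eqref{Bp} follows from \eqref{dual} and the identity
$$
\int_0^R\lambda^{p-3}\bigl[(\eta-\lambda)^2-\xi^2\bigr]\,d\lambda
=\frac{2}{p(p-1)(p-2)}\,\B_p(\xi,\eta).
$$

Inequalities \eqref{Bp} and \eqref{burk} give the second estimate in (iii). In particular,
$|w|\in L^p(\mu)$. Hence \eqref{Bp} also holds for the lengths of the fields \eqref{boost}, with $k$ from
Lemma~\ref{lem-choi}. Integrating \eqref{major} with $s=w$ and $t=v-w$, we obtain the first estimate.
\end{proof}

For $U=0$ the theorem gives \eqref{Lp} and \eqref{weak}.
It also shows that probability solutions attain the limiting exponents that are excluded
in \cite[Theorem~4.1(ii)]{BPS}.

\begin{corollary}\label{cor-sob}
Let $\mu=\varrho\,dx$ be a probability solution to \eqref{fpk} with $|b|\in L^p(\mu)$, $1<p<\infty$.
Then $\varrho^{1/p}\in W^{p,1}(\R^d)$. If $p<d$, then $\varrho\in L^{d/(d-p)}(\R^d)$ and
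$\varrho\in W^{q,1}(\R^d)$ with $q=d/(d+1-p)$.
\end{corollary}

\begin{proof}
The gradients of $(\varrho+\delta)^{1/p}$, $\delta>0$, are dominated by the function
$p^{-1}\varrho^{1/p}|w|\in L^p(\R^d)$. This gives the first inclusion. The second one follows by the Sobolev
embedding theorem, and the third one by H\"older's inequality applied to
$|\nabla\varrho|=\varrho^{1/p}|w|\cdot\varrho^{1-1/p}$.
\end{proof}

In the Gaussian case the assumption on $\nabla U$ holds automatically.

\begin{corollary}\label{cor-gauss}
Let $\mu=f\cdot\gamma$ be a probability solution to \eqref{fpk} with $b(x)=-x+v(x)$ and $|v|\in L^1(\mu)$.
Then assertions {\rm(i)--(iii)} of Theorem~{\rm\ref{main}} hold with $w=\nabla f/f$.
In particular, if $|v|\in L^p(\mu)$ with $1<p<\infty$, then $f^{1/p}\in W^{p,1}(\gamma)$ and
\begin{equation}\label{gauss}
p\,\|\nabla f^{1/p}\|_{L^p(\gamma)}\le c_p\|v\|_{L^p(\mu)} .
\end{equation}
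\end{corollary}

\begin{proof}
We only have to show that $|x|\in L^1(\mu)$. Let $\varphi(x)=\theta(\sqrt{1+|x|^2})$, where $\theta$ is
smooth and concave, $\theta'=1$ on $[1,n]$, and $\theta$ is constant near infinity.
Then $\varphi$ is an admissible test function up to a constant, $\Delta\varphi\le d$,
$|\nabla\varphi|\le1$, and $\langle x,\nabla\varphi\rangle\ge0$. The equation yields
$\int\langle x,\nabla\varphi\rangle\,d\mu\le d+\|v\|_{L^1(\mu)}$. Now let $n\to\infty$.
\end{proof}

\begin{remark}\rm
Functions $g\in W^{p,1}(\gamma)$ satisfy $|g|^p\log^{p/2}(1+|g|)\in L^1(\gamma)$, see \cite{Adams}.
Hence \eqref{gauss} gives $f\log^{p/2}(1+f)\in L^1(\gamma)$.
In \cite{BKS} this integrability was obtained for $p>2$ and the powers of the logarithm less than
$\min(2,(p+2)/4)$.

Estimate \eqref{gauss} extends to the standard Gaussian measure $\gamma$ on $\R^\infty$, with $v$ taking values
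in $l^2$ and cylindrical test functions. Indeed, the projection $f_n\cdot\gamma_n$ of $\mu$ to $\R^n$ solves the
equation in which $v$ is replaced by the conditional expectation of $(v_1,\ldots,v_n)$.
By \cite{BSS} one has $\mu=f\cdot\gamma$, so $f_n\to f$ in $L^1(\gamma)$.
The functions $f_n^{1/p}$ satisfy \eqref{gauss} by Jensen's inequality and converge to $f^{1/p}$ in
$L^p(\gamma)$. It remains to use the reflexivity of $W^{p,1}(\gamma)$.
\end{remark}

\section{Sharpness of the estimates}

In this section $d\ge2$ and $U=0$. On the real line the divergence-free integrable field
$\varrho b-\varrho'$ vanishes, so $w=v$.
Our examples use a tiling by small copies, as in the lemma of A.V.~Shaposhnikov in \cite[Section~5]{BPS}.

Let $\varrho_0$ be a smooth positive probability density with bounded $b_0=\nabla\varrho_0/\varrho_0$.
Suppose that $\varrho_0$ is constant on a cube $I$, and let $\nu$ be the integral of $\varrho_0$ over~$I$.
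Given $\psi\in C_0^\infty((0,1)^d)$, set
$$
\phi=\partial_{x_1}\psi,\qquad F=(\Delta\psi,0,\ldots,0).
$$
Then $\Delta\phi=\dv F$ and $\phi$ has zero integral. Divide $I$ into $n^d$ equal cubes
$z+[0,l]^d$ and define on each of them
$$
\phi_n(x)=l\,\phi\Bigl(\frac{x-z}{l}\Bigr),\qquad F_n(x)=F\Bigl(\frac{x-z}{l}\Bigr).
$$
We have $\Delta\phi_n=\dv F_n$ and $\phi_n\to0$ uniformly. The distribution of $(\nabla\phi_n,F_n)$
with respect to the normalized Lebesgue measure on $I$ is that of $(\nabla\phi,F)$ on the unit cube.
For large $n$ we set
\begin{equation}\label{pert}
\varrho=\varrho_0(1+\phi_n),\qquad b=\frac{F_n}{1+\phi_n}\quad\hbox{on } I,
\end{equation}
and $\varrho=\varrho_0$, $b=b_0$ elsewhere. Then $\varrho$ is a smooth positive probability density and
$\Delta\varrho=\dv(\varrho b)$.

\begin{theorem}\label{sharp}
For every $d\ge2$ and every $p\in(1,\infty)$, none of the constants $c_p$, $p^*-1$ and $1$ in
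\eqref{Lp} and \eqref{weak} can be decreased.
\end{theorem}

\begin{proof}
In \eqref{weak} equality holds for $\varrho=Ce^{-|x|}$, $b=-x/|x|$ and $\lambda=1$.

For the solutions \eqref{pert}, the integrals of $|b|^p$, $|w|^p$ and $|2w-b|^p$ against $\mu$ tend
as $n\to\infty$ to
$$
C_0+\nu\|F\|_{L^p}^p,\qquad C_0+\nu\|\nabla\phi\|_{L^p}^p,\qquad C_0+\nu\|2\nabla\phi-F\|_{L^p}^p,
$$
respectively, where $C_0$ does not depend on $\psi$.
Multiply $\psi$ by a large number and keep only the first components of the fields.
We see that any admissible constants in \eqref{Lp} are at least
$$
\sup_\psi\frac{\|\partial_{x_1}^2\psi\|_{L^p}}{\|\Delta\psi\|_{L^p}}\quad\hbox{and}\quad
\sup_\psi\frac{\|2\partial_{x_1}^2\psi-\Delta\psi\|_{L^p}}{\|\Delta\psi\|_{L^p}} .
$$
By scaling, the suprema can be taken over all of $C_0^\infty(\R^d)$. Since $\Delta(C_0^\infty(\R^d))$
is dense in $L^p(\R^d)$, they are the norms of the operators $R_1^2$ and $R_1^2-R_2^2-\cdots-R_d^2$,
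where $R_j$ are the Riesz transforms. These norms equal $c_p$ and $p^*-1$ by the theorem of
Ba\~nuelos and Os\c{e}kowski \cite[\S1]{BO}, which extends \cite{GMS}.
\end{proof}

\begin{theorem}\label{orlicz}
Let $d\ge2$ and let $\Phi\colon[0,\infty)\to[0,\infty)$ be an increasing function with
$\Phi(t)=o(t\log t)$ as $t\to\infty$. There is a probability solution $\mu=\varrho\,dx$ to \eqref{fpk}
with smooth $\varrho>0$ and smooth $b$ such that $|b|+\Phi(|b|)\in L^1(\mu)$, but
$|\nabla\varrho|\notin L^1(\R^d)$.

There is also a probability solution with continuous $\varrho>0$ and $|b|+\Phi(|b|)\in L^1(\mu)$ such that
$\varrho\notin W^{1,1}_{loc}(\R^d)$.
\end{theorem}

\begin{proof}
We may assume that $\Phi(t)\ge t$. Let $x_0$ be the center of the unit cube, let
$\zeta\in C_0^\infty((0,1)^d)$ equal $1$ near $x_0$, and set
$\psi^\varepsilon(x)=\zeta(x)(N*\omega_\varepsilon)(x-x_0)$.
Denote the corresponding pair by $\phi^\varepsilon,F^\varepsilon$.
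By the mean value property, $N*\omega_\varepsilon=N$ for $|x|>\varepsilon$.
The field $\nabla\partial_{x_1}N$ is homogeneous of degree $-d$ and is not identically zero. Moreover,
$\Delta\psi^\varepsilon-\omega_\varepsilon(\,\cdot-x_0)$ is bounded uniformly in small $\varepsilon$. Hence
$$
\int_{(0,1)^d}|\nabla\phi^\varepsilon|\,dx\ge c\log\frac1\varepsilon,\qquad
\int_{(0,1)^d}\Phi(2|F^\varepsilon|)\,dx\le C+C\varepsilon^d\Phi(C\varepsilon^{-d})
=o\Bigl(\log\frac1\varepsilon\Bigr)
$$
as $\varepsilon\to0$, with some $c>0$.

Let $\varrho_0$ be as above and be constant on each of infinitely many disjoint closed cubes $I_j$.
Their masses $\nu_j$ tend to zero. Set $\varepsilon_j=\exp(-1/\nu_j)$. Keeping only a subsequence
of the cubes, we may assume that all $\varepsilon_j$ are small and
$$
\sum_{j=1}^\infty\nu_j\int_{(0,1)^d}\Phi(2|F^{\varepsilon_j}|)\,dx<\infty .
$$
In each $I_j$ we perform the modification \eqref{pert} with $\psi=\psi^{\varepsilon_j}$ and with $n$ so
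large that $|\phi_n|\le2^{-j}$. The resulting density $\varrho$ is positive and continuous, and
$$
\int_{I_j}\Phi(|b|)\,\varrho\,dx\le2\nu_j\int_{(0,1)^d}\Phi(2|F^{\varepsilon_j}|)\,dx,\qquad
\int_{I_j}|\nabla\varrho|\,dx\ge c .
$$
Thus $\Phi(|b|)\in L^1(\mu)$. The equation holds, since the series of the modifications of $\varrho$ and
$\varrho b$ converge in $L^1(\R^d)$.

For the first assertion take $\varrho_0=Ce^{-H}$, where $H$ is a smooth Lipschitz function such that
$H(x)-|x|$ is bounded and $H$ is constant on the unit cubes $I_j$ centered at $(3j,0,\ldots,0)$.
For the second one place all $I_j$ in a single cube on which $\varrho_0$ is constant.
\end{proof}

\begin{remark}\rm
In Theorem~\ref{sharp} for the estimates \eqref{Lp}, and in the second assertion of Theorem~\ref{orlicz},
the modifications take place in a fixed cube. One can take there $\varrho_0$ proportional to the Gaussian density
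outside a ball. Then $v=b+x$ has compact support and differs from $b$ by a bounded field on this support.
Therefore, the constants $c_p$ and $p^*-1$ and the class $L\log L$ are also optimal in
Corollary~\ref{cor-gauss}.
\end{remark}

\section{Justification of Lemma~\ref{lem-choi}}

For $p=2$ we can take $k=1$ and $a=1/2$. So let $p\ne2$.

{\it The scalar case.} We start with Burkholder's construction of a separately concave majorant,
cf.\ \cite[\S3]{BO}. For $s,t\in\R$ let
$$
W(s,t)=\sup\mathbb{E}\bigl(|S_n|^p-c_p^p|S_n+T_n|^p\bigr).
$$
The supremum is over all $n$ and all finitely valued martingales $(S_j,T_j)_{j\le n}$ that start at $(s,t)$
and at each step move in only one, predictably chosen, coordinate. Clearly,
$$
W(s,t)\ge|s|^p-c_p^p|s+t|^p,\qquad W(\theta s,\theta t)=|\theta|^pW(s,t)\quad(\theta\ne0).
$$
In particular, $W(1,-1)=W(-1,1)\ge1$. By \eqref{choi} we have $W(0,0)=0$.
Splicing two martingales after a first step parallel to an axis, we see that $W$ is concave in each variable.
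Since $W(0,0)<\infty$, it follows that $W$ is finite.
The functions $g=W(1,\cdot)$ and $h=W(\cdot,1)$ are concave on $\R$, and $g(t)=|t|^ph(1/t)$.

Set $\epsilon=-1$ if $p>2$ and $\epsilon=1$ if $p<2$. We claim that the ratio $W(s,t)/|st|^{p/2}$
attains its supremum over the quadrant $\{s>0,\ \epsilon t>0\}$, and that this supremum has the sign of
$-\epsilon$. By homogeneity it suffices to consider $g(t)/|t|^{p/2}$.

Let $p>2$. By concavity $g(t),h(t)\le C(1+|t|)$, and hence also $g(t)\le C(|t|^p+|t|^{p-1})$.
So the upper limits of the ratio as $t\to0$ and as $t\to-\infty$ are nonpositive.
Since $g(-1)>0$, the claim follows.

Let $p<2$. The functions $W(s,0)=|s|^pg(0)$ and $W(0,t)=|t|^ph(0)$ are concave, so $g(0),h(0)\le0$.
If $g(0)=0$, then $g(t)=O(|t|)$ near zero, whence $h(s)=O(|s|^{p-1})=o(|s|)$ as $|s|\to\infty$.
A concave function with this property is constant, which contradicts $h(-1)>0\ge h(0)$.
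Thus $g(0)<0$, and similarly $h(0)<0$. Therefore, the ratio tends to $-\infty$ as $t\to0$ and as $t\to\infty$.
It is negative for $t>0$, because $g$ is concave and $g(-1)>0>g(0)$. The claim is proved.

Let the supremum be attained at $(1,\epsilon/k)$, where $k>0$, and set $\widetilde W(s,\tau)=W(s,\tau/k)$.
Then $\widetilde W(s,\tau)\le M|s\tau|^{p/2}$ in the quadrant, with equality at $(1,\epsilon)$,
and $\epsilon M<0$. If a differentiable function touches a concave function of one variable from above,
then its tangent line at that point majorizes the concave function.
Applying this in each variable and using that $\widetilde W$ is even, we obtain
$$
\widetilde W(1,\tau)\le\frac M2(2-p+\epsilon p\tau),\qquad
\widetilde W(\tau,1)\le\frac M2(2-p+\epsilon p\tau).
$$
On the other hand, for $|\tau|\le1$ we have
$$
\B_p(1+\tau,1-\tau)=2^{p-1}(2-p^*-p^*\tau),
$$
which is a positive constant multiple of $M(2-p+\epsilon p\tau)$. So for a suitable $a>0$ the inequality
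$\widetilde W(s,\tau)\le a\B_p(|s+\tau|,|s-\tau|)$ holds at the points $(1,\tau)$ and $(\tau,1)$ with
$|\tau|\le1$. By homogeneity it holds everywhere. This proves \eqref{major} for real $s,t$,
hence for linearly dependent vectors.

{\it The vector case.} Let $s$ and $t$ be linearly independent. Set
$$
A=|s|^2,\quad B=|s+t|^2,\quad\xi=|s+kt|,\quad\eta=|s-kt| .
$$
Expanding the squares, we find that
\begin{equation}\label{q}
q:=(k+1)\xi^2-(k-1)\eta^2=2k^2B-2(k^2-1)A .
\end{equation}
We consider two deformations of the pair $(s,t)$.
In the first one the angle between $s+kt$ and $s-kt$ runs through $[0,\pi]$ and their lengths are fixed.
Then the right-hand side of \eqref{major} is constant, and $A$ can be taken as the parameter.
In the second one the angle between $s$ and $s+t$ runs through $[0,\pi]$ and their lengths are fixed.
Then the left-hand side is constant, and $\eta$ can be taken as the parameter.
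Both deformations preserve $q$, and at their endpoints $s$ and $t$ are linearly dependent.
So it suffices to show that either the left-hand side is maximal at an endpoint of the first deformation, or
the right-hand side is minimal at an endpoint of the second one.

Along the first deformation $B=\theta A+q/(2k^2)$, where $\theta=1-k^{-2}$.
The derivative of $A^{p/2}-c_p^pB^{p/2}$ with respect to $A$ equals
$$
\frac p2A^{p/2-1}\Bigl[1-c_p^p\,\theta\Bigl(\theta+\frac{q}{2k^2A}\Bigr)^{p/2-1}\Bigr].
$$
If $k\le1$, it is positive. If $k>1$ and $(p-2)q\ge0$, the expression in the square brackets is nondecreasing
in~$A$. In both cases the maximum is attained at an endpoint.

Finally, let $k>1$ and $(p-2)q<0$. Along the second deformation $\xi^2=r\eta^2+q/(k+1)$, where
$r=(k-1)/(k+1)>0$. Hence $d\xi/d\eta=r\eta/\xi$. The derivative of $\B_p(\xi,\eta)$ along this curve with
respect to $\eta$ equals $p\eta(\xi+\eta)^{p-2}$ multiplied by
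$$
1-(p-1)r-(p-2)\frac\xi\eta\quad\hbox{if } p>2,\qquad
1-\frac{r}{p-1}-\frac{(2-p)r}{p-1}\,\frac\eta\xi\quad\hbox{if } p<2 .
$$
The ratio $\xi/\eta$ increases in $\eta$ if $q<0$ and decreases if $q>0$.
So in both cases this factor decreases, and the minimum is attained at an endpoint. \qed

\section{Justification of Theorem~\ref{key}}

Adding a constant to $U$, we may assume that $m=e^{-U}dx$ is a probability measure.
We may also assume that $\varrho\not\equiv0$, since $\Psi(0,\xi,\eta)\le0$. Set
$$
f=\varrho e^U,\qquad F=(\Gamma+J)e^U,\qquad\widehat F=2\nabla f-F=(\Gamma-J)e^U .
$$
The condition $\dv J=0$ means that
\begin{equation}\label{eqf}
\int\langle\nabla f-F,\nabla\varphi\rangle\,dm=0\quad\forall\,\varphi\in C_0^\infty(\R^d),
\end{equation}
and we have to prove that $\int\Psi(\lambda f,|F|,|\widehat F|)\,dm\le0$.

{\it Step 1. The linear problem.}
Let $H$ be the Hilbert space of locally Sobolev functions, or vector fields, that belong to $L^2(m)$
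along with their first order derivatives. The class $C_0^\infty$ is dense in~$H$. Set
$$
\dv_mV=\dv V-\langle\nabla U,V\rangle,\qquad L\varphi=\dv_m\nabla\varphi .
$$
For $\varphi\in C_0^\infty$ integration by parts gives
$$
\int|\nabla U|^2\varphi^2\,dm=\int\bigl[\varphi^2\Delta U+2\varphi\langle\nabla U,\nabla\varphi\rangle\bigr]\,dm,
$$
whence
$\int|\nabla U|^2\varphi^2\,dm\le2Kd\int\varphi^2\,dm+4\int|\nabla\varphi|^2\,dm$.
Therefore, the operator $\dv_m\colon H\to L^2(m)$ is bounded, and $\int\dv_mV\,dm=0$ for all $V\in H$.
Since $|\nabla U(x)|\to\infty$ as $|x|\to\infty$, the same bound and Rellich's theorem show that the embedding
$H\subset L^2(m)$ is compact.

The form
$$
\E(V,Z)=\int\Bigl[\sum_{i=1}^d\langle\partial_{x_i}V,\partial_{x_i}Z\rangle+\langle U''V,Z\rangle\Bigr]\,dm
$$
is an equivalent inner product on the vector fields from $H$. For $Y\in L^2(m,\R^d)$ define
$\mathcal{G}Y\in H$ by the identity
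$\E(\mathcal{G}Y,Z)=\int\langle Y,Z\rangle\,dm$, $Z\in H$.
The operator $\mathcal{G}\colon L^2(m,\R^d)\to H$ is compact, being adjoint to the embedding.
By interior elliptic regularity, $V=\mathcal{G}Y$ belongs to $W^{2,2}_{loc}$ and $-LV+U''V=Y$ a.e.,
where $L$ acts componentwise. Finally, the equality $\nabla L\varphi=L\nabla\varphi-U''\nabla\varphi$ yields
\begin{equation}\label{comm}
\E(V,\nabla\varphi)=\int L\varphi\,\dv_mV\,dm,\qquad V\in H,\ \varphi\in C_0^\infty(\R^d).
\end{equation}

{\it Step 2. The obstacle problem.}
For $\varepsilon>0$ let $n_\varepsilon(y)=y/\sqrt{\varepsilon^2+|y|^2}$ and
$$
T_\varepsilon V=\mathcal{G}\bigl(F-\lambda(f+\dv_mV)^+\,n_\varepsilon(V)\bigr).
$$
The argument of $\mathcal{G}$ defines a mapping from $H$ to $L^2(m,\R^d)$ that is continuous and bounded on
bounded sets. Hence $T_\varepsilon$ is a continuous compact mapping of $H$.
Suppose that $V=\theta T_\varepsilon V$ with $0\le\theta\le1$. Since
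$\langle n_\varepsilon(V),V\rangle\ge0$, we have $\E(V,V)\le\theta\int\langle F,V\rangle\,dm$, and so
$$
\E(V,V)\le\kappa^{-1}\|F\|_{L^2(m)}^2 .
$$
By the Leray--Schauder theorem \cite[Theorem~11.3]{GT}, the mapping $T_\varepsilon$ has a fixed point
$V_\varepsilon$, and it satisfies this bound.

As $\mathcal{G}$ is compact, along some sequence $\varepsilon\to0$ the fields $V_\varepsilon$ converge in $H$ and
a.e.\ to a field $V$, and $n_\varepsilon(V_\varepsilon)$ converge weakly-$*$ in $L^\infty$ to a field $n$.
We have $|n|\le1$, and $n=V/|V|$ a.e.\ on the set $\Omega=\{V\ne0\}$. Let
$$
\sigma=f+\dv_mV,\qquad G=\lambda\sigma^+n .
$$
Passing to the limit, we obtain
\begin{equation}\label{obst}
\E(V,Z)=\int\langle F-G,Z\rangle\,dm\quad\forall\,Z\in H .
\end{equation}
In particular, $V\in W^{2,2}_{loc}$, $\sigma\in W^{2,1}_{loc}\cap L^2(m)$, and
$\int\sigma\,dm=\int f\,dm>0$.

{\it Step 3. The function $\sigma$ is a nonnegative solution.}
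Take $Z=\nabla\varphi$ in \eqref{obst}. By \eqref{comm} and \eqref{eqf} we get
\begin{equation}\label{eqs}
\int\langle\nabla\sigma-G,\nabla\varphi\rangle\,dm=0
\end{equation}
for all $\varphi\in C_0^\infty$, hence for all compactly supported $\varphi\in H$.
The choice $\varphi=\zeta^2\sigma$ with a cut-off function $\zeta$ gives
$$
\int\zeta^2|\nabla\sigma|^2\,dm\le C\int\bigl(\zeta^2|G|^2+\sigma^2|\nabla\zeta|^2\bigr)\,dm .
$$
Thus $\sigma\in H$, and \eqref{eqs} holds for all $\varphi\in H$.

Take $\varphi=\min(\sigma,0)$. Since $G=0$ on $\{\sigma<0\}$, we see that $\nabla\varphi=0$, so $\varphi$ is
constant. This constant is zero, because the integral of $\sigma$ is positive.
Hence $\sigma\ge0$ and $|G|\le\lambda\sigma$. Next, taking $\varphi=\log(\sigma+\delta)$ with $\delta>0$,
we obtain
\begin{equation}\label{iso}
\int\frac{|2\nabla\sigma-G|^2}{\sigma+\delta}\,dm=\int\frac{|G|^2}{\sigma+\delta}\,dm .
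\end{equation}

{\it Step 4. The exceptional set.}
The first and second order derivatives of $V\in W^{2,2}_{loc}$ vanish a.e.\ on $\{V=0\}$.
Since $F-G=-LV+U''V$, it follows that
\begin{equation}\label{agree}
\sigma=f,\qquad\nabla\sigma=\nabla f,\qquad G=F\quad\hbox{a.e.\ outside of } \Omega .
\end{equation}
As $\sigma$ and $f$ have equal integrals, we also have $\int_\Omega\sigma\,dm=\int_\Omega f\,dm$.

Now take $Z=n_\delta(V)\in H$ in \eqref{obst}. The Jacobi matrix of $n_\delta$ is positive definite,
$Z$ is a positive multiple of $V$ at each point, and $U''\ge0$. Hence $\E(V,Z)\ge0$, that is,
$\int\langle G,Z\rangle\,dm\le\int\langle F,Z\rangle\,dm$. Letting $\delta\to0$, we obtain
\begin{equation}\label{kato}
\lambda\int_\Omega f\,dm=\lambda\int_\Omega\sigma\,dm\le\int_\Omega|F|\,dm .
\end{equation}

{\it Step 5. Conclusion.}
By \eqref{agree} we have $|F|\le\lambda f$ a.e.\ outside of $\Omega$.
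Let $E=\{V=0,\ f>0\}$. On the set $\{V=0,\ f=0\}$ we have $F=0$ a.e., so
$\Psi(\lambda f,|F|,|\widehat F|)=0$ there. By \eqref{iso}, \eqref{agree} and the bound
$|G|\le\lambda\sigma$,
$$
\int_E\frac{|\widehat F|^2}{f+\delta}\,dm\le\int\frac{|G|^2}{\sigma+\delta}\,dm
\le\int_E\frac{|F|^2}{f}\,dm+\lambda^2\int_\Omega f\,dm<\infty .
$$
By monotone convergence this is also true for $\delta=0$ on the left-hand side.
We use the last inequality in \eqref{psi} on $E$ and the bound $\Psi\le r-2\xi$ on $\Omega$. This gives
\begin{align*}
\int\Psi\bigl(\lambda f,|F|,|\widehat F|\bigr)\,dm
&\le\int_E\frac{|\widehat F|^2-|F|^2}{\lambda f}\,dm+\int_\Omega\bigl(\lambda f-2|F|\bigr)\,dm\\
&\le2\int_\Omega\bigl(\lambda f-|F|\bigr)\,dm .
\end{align*}
The right-hand side is nonpositive by \eqref{kato}. \qed

\end{document}
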